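\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\UU}{\mathbb U}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathsf W}
\newcommand{\M}{\mathsf M}
\newcommand{\HH}{\mathsf H}
\newcommand{\yo}{\mathsf y}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Zero}{\mathbf 0}
\newcommand{\One}{\mathbf 1}
\newcommand{\Nat}{\mathbb N}
\newcommand{\below}{\sqsubseteq}
\newcommand{\Onn}[1]{\Omega^{\neg\neg}_{#1}}
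\newcommand{\Res}[1]{\Omega\textup{-Resizing}_{#1}}
\newcommand{\Resnn}[1]{\Omega_{\neg\neg}\textup{-Resizing}_{#1}}
\newcommand{\GUP}[1]{\textup{GUP}_{#1}}
\newcommand{\Mod}{\mathfrak M_\sigma}

\title{Uniformity and the Size of Complete Posets\\ in Univalent Foundations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Jong and Escard\'o proved that a universe contains a nontrivial complete
poset exactly when its type of $\neg\neg$-stable propositions is small, and a
positive one exactly when its type of all propositions is small. We sharpen both
equivalences and then determine which of these situations can occur. There are
three options for a universe: it contains no nontrivial complete poset, a
nontrivial one but no positive one, or a positive one. We show that every
assignment of options to the universes $\U_0,\U_1,\dots$ is realized by a model
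of univalent foundations. Where the first option is chosen, we get more than
largeness: the universe satisfies the generalized uniformity principle, so a
nontrivial complete poset is not even a subquotient of a small type. Choosing
this option everywhere answers de Jong and Escard\'o's question whether
univalent foundations has a model of that principle. We also deduce that weak
excluded middle yields no positive small complete poset, and that propositional
resizing yields no nontrivial one in the first universe.
\end{abstract}

\section{Introduction}

We study how large a complete poset must be in constructive univalent
foundations without resizing axioms. Our starting point is the main theorem of
de Jong and Escard\'o~\cite[Section~3.4]{dJE21}. It concerns
$\delta_\V$-complete posets, a class containing the sup-lattices, dcpos and
bounded complete posets relative to a universe $\V$. The theorem says that a
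nontrivial small such poset exists if and only if $\Resnn\V$ holds, and that a
positive small one exists if and only if $\Res\V$ holds. It does not say whether
these two conditions differ, how they interact across universes, or whether a
large complete poset might still be a subquotient of a small type.

We first weaken the hypotheses of that theorem (Theorem~\ref{thm:internal}). To
derive $\Resnn\V$, neither the poset nor its order has to be small. It is enough
that some map to a small type separates two comparable elements. These elements
need not be specified, and univalence is not used.

Our main result (Theorem~\ref{thm:main}) is that the behaviour of complete
posets can be prescribed separately in each universe. For every $n$ we may choose
one of the following, and a single model of univalent foundations validates all
of our choices.
\begin{enumerate}
\item[(0)] The universe $\U_n$ satisfies the generalized uniformity principle
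  (GUP), and no nontrivial $\delta_{\U_n}$-complete poset is a subquotient of a
  type in $\U_n$.
\item[(1)] There is a nontrivial small $\U_n$-sup-lattice, but no positive
  $\delta_{\U_n}$-complete poset is a subquotient of a type in $\U_n$.
\item[(2)] There is a positive small $\U_n$-sup-lattice.
\end{enumerate}
Hence the only logical relation between the conditions in the theorem
of~\cite{dJE21} is that, within one universe, positivity implies nontriviality.
Moreover, GUP can hold in every universe of a univalent hierarchy at once.

Finally, two of the models show that largeness survives strong additional axioms
(Corollary~\ref{cor:axioms}). Option (1) in all universes is compatible with weak
excluded middle. Option (0) in $\U_0$ is compatible with every proposition, from
any universe, having a copy in $\U_0$.

\paragraph*{Related work}
The set theory CZF is consistent with GUP~\cite{vdB06}, and Curi~\cite{Curi10}
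used this to show that CZF cannot prove nontrivial frames to be sets. A
type-theoretic form of the principle was used earlier in~\cite{CSSV03}, and an
application to injective sets is in~\cite[Corollary~10]{ABGS13}. Our
Proposition~\ref{prop:uniform-posets} follows these arguments. Whether any model
of univalent foundations validates GUP is left open in~\cite{dJE21} and again in
its journal version~\cite[Section~1.2]{dJE23}, which records a reviewer's
suggestion that Uemura's cubical assemblies~\cite{Uemura19} might do so.

De Jong and Escard\'o recently derived $\Resnn\V$ from a small injective type
with two specified distinct points~\cite[Theorem~7.12]{dJE26}. The use of
inequality in place of the order in our Theorem~\ref{thm:internal} is also found
in that proof. They report an observation of Swan~\cite[Section~2.3]{dJE26} that
$\Resnn\V$ is unprovable, because it interprets second-order arithmetic and so
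exceeds the strength of univalent type theory. That argument does not give
uniformity, does not separate the two principles or different universes, and does
not apply once propositional resizing is assumed. Closest to option~(1) is Swan's
classifier for $\neg\neg$-stable propositions in cubical
assemblies~\cite{Swan26}, together with his announcement in~\cite{Swan24} that
this model has no subobject classifier.

Obtaining uniformity from an orthogonality condition on small types is an old
idea, familiar from the discrete objects of the effective topos~\cite{HRR90}.
Univalent universes of null types are studied in~\cite{RSS20}. Related universes
of discrete types are used for parametricity by Aberl\'e~\cite{Aberle24} and by
Lord~\cite{Lord25}, who considers the axiom that maps from a universe to its own
types are constant. Our contribution is a tower of sites that gives uniformity
for arbitrary total relations and controls each universe separately. We rely on
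Shulman~\cite{Shulman19} to interpret type theory in the resulting
$\infty$-toposes.

\paragraph*{Organization}
\emph{Section~\ref{sec:foundations}}: Foundations, size and subquotients.
\emph{Section~\ref{sec:posets}}: The sharpened reductions to resizing, and
consequences of uniformity.
\emph{Section~\ref{sec:universes}}: Univalent universes built from factorization
systems.
\emph{Section~\ref{sec:models}}: The tower of sites and the main theorem.
\emph{Section~\ref{sec:conclusion}}: Conclusion and open questions.

\section{Foundations and Size}\label{sec:foundations}

The type theory is that of~\cite[Section~2]{dJE21}. It has $\Sigma$, $\Pi$, $+$,
identity types, $\Zero$, $\One$, $\Nat$, universes $\U_0:\U_1:\cdots$ and
propositional truncations $\|{-}\|$. As in~\cite{dJE23}, truncations are not
required to compute judgementally. The words ``there exists'' refer to a
truncated $\Sigma$. Statements about arbitrary universes are schemes. In this
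section and the next we argue inside the type theory, with function and
propositional extensionality, and we use univalence only where we say so.

\subsection{Small Types and Subquotients}

\begin{definition}[Size, resizing~\cite{dJE21}]
A type \emph{has size} $\V$ if it comes with an equivalence to a type in $\V$.
Let $\Omega_\V$ be the set of propositions in $\V$, and $\Onn\V$ its subset of
those $P$ with $\neg\neg P\to P$. The principles $\Res\V$ and $\Resnn\V$ say,
respectively, that $\Omega_\V$ and $\Onn\V$ have size $\V$.
\end{definition}

\begin{definition}[$\V$-subquotient]
A \emph{relation} is proposition-valued, with values in any universe. A relation
$R$ from $X$ to $A$ is \emph{total} if $\Pi_{x:X}\exists_{a:A}R(x,a)$. A set $X$
is a \emph{$\V$-subquotient} if we have $A:\V$ and a total relation $R$ from $X$
to $A$ such that $R(x,a)$ and $R(x',a)$ together imply $x=x'$.
\end{definition}

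The $\V$-subquotients include the sets of size $\V$. They are closed under
quotients and under subsets, however large the defining propositions are.

\subsection{Size and Unspecified Sections}

Types of size $\V$ are closed under retracts~\cite[Theorem~2.13]{dJE23}. Without
univalence, having size $\V$ need not be a proposition, so this does not apply
directly when a section is only known to exist. To get around this we use two
facts about \emph{weakly constant} maps, i.e.\ maps any two of whose values are
equal. A weakly constant endomap of $X$ yields a map $\|X\|\to X$, and a weakly
constant map from $X$ to a set factors through
$\|X\|$~\cite[Sections~4 and~5]{KECA17}.

\begin{lemma}\label{lem:split}
Let $Y$ be a set whose identity types have size $\V$, let $T:\V$ and let
$q:T\to Y$. If there exists a section of $q$, then $Y$ has size $\V$.
\end{lemma}
\begin{proof}
Let $S$ be the type of maps $e:T\to T$ equipped with proofs that $q(e(t))=q(t)$
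for all $t$, and that $q(t)=q(t')$ implies $e(t)=e(t')$ for all $t,t'$. Then $S$
has size $\V$. A section $s$ gives the element $s\circ q$ of $S$, so $\|S\|$
holds. Since $Y$ is a set, each $e:S$ restricts to a weakly constant endomap of
each fibre of $q$. These fibres are inhabited, so $e$ determines a section $s_e$
of $q$.

Let $T'$ be the type of those $g:S\to T$ for which $q\circ g$ is weakly constant.
It has size $\V$. Factoring $q\circ g$ through $\|S\|$ gives $r:T'\to Y$ with
$r(g)=q(g(e))$ for all $e:S$. Now $y\mapsto(e\mapsto s_e(y))$ is a section of
$r$, because the required equation is a proposition and $\|S\|$ holds. So $Y$ is
a retract of $T'$.
\end{proof}

\section{Large Posets and Uniformity}\label{sec:posets}

We recall the relevant posets and sharpen the reductions to resizing in
Section~\ref{sec:reductions}. In Section~\ref{sec:uniformity} we introduce
uniformity and derive from it a stronger form of largeness.

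\subsection{Reductions to Resizing}\label{sec:reductions}

\begin{definition}[$\delta_\V$-complete, nontrivial, positive, small~\cite{dJE21}]
A poset $(X,\below)$, with carrier and order in any universes, is
\emph{$\delta_\V$-complete} if for all $x\below y$ and $P:\Omega_\V$ the family
$\One+P\to X$ with value $x$ on $\One$ and $y$ on $P$ has a supremum
$\Delta_{x,y}(P)$. We say that $x$ is \emph{strictly below} $y$ if $x\below y$
and, for all $z\sqsupseteq y$ and $P:\Omega_\V$, the equation $\Delta_{x,z}(P)=z$
implies $P$. Such a poset is
\begin{enumerate}[(i)]
\item \emph{nontrivial} if we are given $x\below y$ with $x\neq y$;
\item \emph{positive} if we are given $x$ strictly below $y$;
\item \emph{small} if $X$ and all the propositions $x\below y$ have size $\V$.
\end{enumerate}
\end{definition}

Observe that $\Delta_{x,y}(P)$ equals $y$ if $P$ holds and $x$ if $\neg P$ holds.
We call a poset \emph{order-discrete} if $x\below y$ implies $x=y$. A
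\emph{$\V$-sup-lattice} is a poset with suprema of all families indexed by types
in $\V$. Under implication, $\Omega_\V$ is a positive $\V$-sup-lattice and
$\Onn\V$ is a nontrivial one. Each is small if the corresponding resizing
principle holds.

\begin{lemma}\label{lem:positive}
If $x$ is strictly below $y$ in a $\delta_\V$-complete poset $X$, then
$\Delta_{x,y}:\Omega_\V\to X$ is left-cancellable. Hence, if $X$ is a
$\V$-subquotient, then so is $\Omega_\V$.
\end{lemma}
\begin{proof}
The proposition $P$ is equivalent to $\Delta_{x,y}(P)=y$, so it is determined by
$\Delta_{x,y}(P)$. For the second claim, compose the given relation with
$\Delta_{x,y}$.
\end{proof}

\begin{theorem}\label{thm:internal}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\Resnn\V$ holds;
\item there is a small $\delta_\V$-complete poset that is not order-discrete;
\item there are a $\delta_\V$-complete poset $X$, a type $A:\V$ and a map
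  $f:X\to A$ such that there exist $x\below y$ with $f(x)\neq f(y)$.
\end{enumerate}
Moreover, $\Res\V$ holds if and only if there are a $\delta_\V$-complete poset
$X$, a type $A:\V$ and a left-cancellable map $f:X\to A$ such that there exist
$x,y:X$ with $x$ strictly below $y$.
\end{theorem}
Here the poset, $A$ and $f$ are given as data, while $x$ and $y$ are not.
\begin{proof}
The poset $\Onn\V$ shows that (i) implies (ii). Given $X$ as in (ii), the type
$K:\equiv\Sigma_{x,y:X}(x\below y)$ has size $\V$, and hence so does $K\to X$.
Ordered pointwise, $K\to X$ is $\delta_\V$-complete. The first projection is
below the second, and they differ because $X$ is not order-discrete. So (iii)
holds, with $f$ an equivalence from $K\to X$ to a type in $\V$.

Assume (iii) and define $q:A\times A\to\Onn\V$ by $q(a,a'):\equiv(a\neq a')$. By
Lemma~\ref{lem:split} it is enough that a section of $q$ exists, so we may fix
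$x$ and $y$. Put $s(P):\equiv(f(\Delta_{x,y}(P)),f(x))$. If $P$ holds, then so
does $q(s(P))$. If $\neg P$ holds, then $q(s(P))$ fails. Thus $q(s(P))$ implies
$\neg\neg P$ and hence $P$, and $s$ is a section.

For the last statement, one direction is witnessed by $\Omega_\V$. For the other,
define $q:A\times A\to\Omega_\V$ by $q(a,a'):\equiv\|a=a'\|$. If $x$ is strictly
below $y$, then $P\mapsto(f(\Delta_{x,y}(P)),f(y))$ is a section of $q$, so
Lemma~\ref{lem:split} applies again.
\end{proof}

This contains the main theorem of~\cite{dJE21}. It also removes the univalence
assumption from the version with unspecified elements
in~\cite[Section~3.5]{dJE21}.

\subsection{Uniform Types}\label{sec:uniformity}

In CZF, the principle GUP says that for every set $A$, if
$\forall x\,\exists a\in A\,R(x,a)$, then $\exists a\in A\,\forall x\,R(x,a)$.
Here $x$ ranges over all sets. In type theory we let it range over families of
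small types. For the literal translation, see Remark~\ref{rem:sets}.

\begin{definition}[Uniform, $\GUP\V$]
A type $D$ is \emph{$\V$-uniform} if for every $A:\V$ and every total relation
$R$ from $D$ to $A$, there exists $a:A$ with $R(x,a)$ for all $x:D$. The
principle $\GUP\V$ says that $I\to\V$ is $\V$-uniform for every $I:\V$.
\end{definition}

Uniformity passes along surjections. So $\GUP\V$ makes $\V$, $\Omega_\V$ and all
powersets $I\to\Omega_\V$ with $I:\V$ uniform.

\begin{proposition}\label{prop:uniform-posets}
Assume $\GUP\V$ and let $X$ be a $\delta_\V$-complete poset.
\begin{enumerate}[(i)]
\item If $X$ is a $\V$-subquotient, then it is order-discrete.
\item Every map from $X$ to a set in $\V$ identifies comparable elements. In
  particular, it is constant if $X$ has a least element.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $R$ be a total relation from $X$ to $A:\V$ and let $x\below y$. By uniformity
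of $\Omega_\V$, there exists $a$ with $R(\Delta_{x,y}(P),a)$ for all $P$. Taking
$P$ false and then true gives $R(x,a)$ and $R(y,a)$. This proves (i), and (ii) is
the case where $R$ is the graph of a map.
\end{proof}

In the models, uniformity will come from the following extension property. It is
the truncated form of the notion used in~\cite{dJE26}.

\begin{definition}[Flabby]
A type $D$ is \emph{$\V$-flabby} if for all $P:\Omega_\V$ and $\varphi:P\to D$
there exists $x:D$ such that $x=\varphi(p)$ for all $p:P$.
\end{definition}

\begin{example}\label{ex:flabby}
If $\V$ is univalent, then $I\to\V$ is $\V$-flabby: take
$x(i):\equiv\Sigma_{p:P}\,\varphi(p)(i)$.
\end{example}

\section{Universes from Factorization Systems}\label{sec:universes}

We show that a suitable sequence of factorization systems on a category gives a
hierarchy of univalent universes. From now on we work in ZFC with arbitrarily
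large inaccessible cardinals. The letter $\kappa$ denotes an inaccessible, and
$\HH_\kappa$ is the set of sets hereditarily of cardinality less than $\kappa$. A
space or $\infty$-category is \emph{$\kappa$-small} if it is equivalent to one
with fewer than $\kappa$ simplices. The $\kappa$-small spaces are closed under
$\kappa$-small limits and colimits.

For a small ordinary category $\C$, let $\widehat\C$ be the $\infty$-topos of
presheaves of spaces on $\C$, with Yoneda embedding $\yo$. We use its standard
properties~\cite[Chapters~5 and~6]{Lurie09}. In particular, we identify a map
$X\to\yo c$ with the presheaf on $\C/c$ whose value $X(f)$ at $f:b\to c$ is the
fibre of $X(b)\to\C(b,c)$ over $f$.

\subsection{Tame Maps}

\begin{definition}[$\kappa$-system]
A \emph{$\kappa$-system} on $\C$ is an orthogonal factorization system $(\W,\M)$
such that
\begin{enumerate}[(a)]
\item for each $c$, the full subcategory $\M/c$ of $\C/c$ on the arrows in $\M$
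  is $\kappa$-small;
\item the pullback of an arrow in $\W$ along an arrow in $\M$ exists and is in
  $\W$.
\end{enumerate}
\end{definition}

\begin{definition}[Tame]
Given a $\kappa$-system, a map $X\to Y$ in $\widehat\C$ is \emph{tame} if for all
$c$ and $y\in Y(c)$ the fibre of $X(c)\to Y(c)$ over $y$ is $\kappa$-small, and
restriction along any $w:c'\to c$ in $\W$ is an equivalence from this fibre to
the fibre over $w^*y$. An object $X$ is tame if $X\to1$ is.
\end{definition}

Tame maps are stable under pullback, and a map is tame as soon as its pullbacks
to representables are.

\begin{lemma}\label{lem:presentation}
Restriction to $\M/c$ is an equivalence from tame maps into $\yo c$ to presheaves
of $\kappa$-small spaces on $\M/c$. Every tame map into $\yo c$ is a
$\kappa$-small colimit, over $\yo c$, of maps $\yo m$ with $m\in\M/c$.
\end{lemma}
\begin{proof}
Taking the $\M$-part of an arrow gives a left adjoint $L$ to the inclusion
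$\iota:\M/c\to\C/c$. Its unit lies in $\W$, and $L$ inverts the arrows in $\W$.
So $\iota^*$ and $L^*$ are inverse equivalences between presheaves on $\C/c$ that
invert $\W$ and presheaves on $\M/c$. This gives the first claim. A presheaf of
$\kappa$-small spaces on $\M/c$ is a colimit of representables indexed by its
$\infty$-category of elements, which is $\kappa$-small by (a). The functor $L^*$
preserves colimits, and by adjointness it sends the presheaf represented by $m$
to the one represented by $\iota m$.
\end{proof}

\begin{proposition}\label{prop:closure}
The constant presheaves $\Zero$, $\One$ and $\Nat$ are tame. Tame maps are closed
under composition, diagonals, fibrewise binary sums, images, dependent products
and W-types.
\end{proposition}
\begin{proof}
All but the last two constructions are computed pointwise and fibrewise, by
operations on spaces that preserve equivalences and $\kappa$-smallness.

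For dependent products, let $Z\to X$ and $X\to Y$ be tame. The fibre of their
dependent product over $y\in Y(c)$ is $\mathrm{Map}_{/X}(X_y,Z)$, where
$X_y=X\times_Y\yo c$. By Lemma~\ref{lem:presentation}, $X_y$ is a $\kappa$-small
colimit of objects $\yo b_j$ with $b_j\to c$ in $\M$. Therefore
\[
  \mathrm{Map}_{/X}(X_y,Z)\simeq\lim\nolimits_j\mathrm{Map}_{/X}(\yo b_j,Z).
\]
Each term of the limit is a fibre of $Z(b_j)\to X(b_j)$, so the limit is
$\kappa$-small. Let $w:c'\to c$ be in $\W$. Colimits are stable under pullback,
so $X_{w^*y}$ is the colimit of the objects $\yo(b_j\times_cc')$, which exist by
(b). Restriction along $w$ is thus the limit of the maps
\[
  \mathrm{Map}_{/X}(\yo b_j,Z)\to\mathrm{Map}_{/X}(\yo(b_j\times_cc'),Z).
\]
These are equivalences, as $b_j\times_cc'\to b_j$ is in $\W$ and $Z\to X$ is tame.

For W-types we may work over a representable. Let $Z\to X$ and $X\to\yo c$ be
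tame, with polynomial functor $F$ and W-type $T\simeq F(T)$. The functor $F$
preserves monomorphisms and, by the above, tameness over $\yo c$. So the
subobjects $T_\alpha=\bigcup_{\beta<\alpha}F(T_\beta)$ of $T$ form a chain and
are tame over $\yo c$ for $\alpha<\kappa$. Up to equivalence there are fewer than
$\kappa$ pairs of $m\in\M/c$ and $x\in X(m)$, and each corresponding $Z_x$ is a
$\kappa$-small colimit of representables. Choose a regular $\lambda<\kappa$ above
the sizes of all these colimits. Any map $Z_x\to T_\lambda$ then factors through
some $T_\alpha$ with $\alpha<\lambda$. So $T_\lambda$ and $F(T_\lambda)$ agree on
$\M/c$, and hence everywhere by Lemma~\ref{lem:presentation}. The induction
principle of $T$ gives $T=T_\lambda$.
\end{proof}

\subsection{A Hierarchy of Universes}

We use the following theorem of Shulman~\cite[Section~11 and
Appendix~A]{Shulman19}. Every Grothendieck $\infty$-topos has a presentation that
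interprets Martin-L\"of type theory, with the type formers given by the
corresponding $\infty$-categorical constructions. Each sufficiently large
inaccessible gives a univalent universe, and any given map is classified by all
sufficiently large ones. These universes contain $\Zero$, $\One$ and $\Nat$, are
strictly closed under $\Sigma$, $\Pi$, $+$ and identity types, and satisfy
propositional resizing. As usual in semantics, universes are read \`a la Tarski.

\begin{theorem}\label{thm:hierarchy}
Let $\kappa_0<\kappa_1<\cdots$ be inaccessibles and let $(\W_n,\M_n)$ be a
$\kappa_n$-system on $\C$, whose tame maps we call \emph{$n$-tame}. Suppose that
for every $n$:
\begin{enumerate}[(i)]
\item $\W_{n+1}\subseteq\W_n$;
\item for each $w:c'\to c$ in $\W_{n+1}$, the functor $\M_n/c'\to\M_n/c$ sending
  $m$ to the $\M_n$-part of $wm$ is an equivalence.
\end{enumerate}
Then $\widehat\C$ carries a model of the type theory of
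Section~\ref{sec:foundations} in which each $\U_n$ is univalent and classifies
the $n$-tame maps.
\end{theorem}
\begin{proof}
Take Shulman's universes $\UU_0:\UU_1:\cdots$, with $\UU_0$ large enough to
classify the maps with pointwise $\kappa_n$-small fibres for every $n$. The
components of the spaces $\UU_n(c)$ that classify $n$-tame maps form a subobject
of $\UU_n$. By resizing, it is given by a predicate $S_n:\UU_n\to\Omega_{\UU_n}$.
Interpret $\U_n$ as
\[
  \Sigma_{X:\UU_n}S_n(X),
\]
decoded through the first projection. It is univalent, being a subtype of a
univalent universe. It classifies the $n$-tame maps, because tameness is detected
on representables.

By (i), $n$-tame maps are $(n+1)$-tame. Together with
Proposition~\ref{prop:closure}, this shows that the propositions expressing
closure of the predicates $S_n$ under the type formers are valid. Fix a term of
each. We interpret the code of a type former by pairing its code in $\UU_n$ with
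an application of that term. This is stable under substitution and decodes
strictly to the original type former. Truncation is treated in the same way: the
image of the universal family over $\UU_n$ is a monomorphism, so it is classified
by a map $\UU_n\to\UU_n$, which serves as the code.

It remains to give $\U_n$ a code in $\U_{n+1}$, that is, to show that it is
$(n+1)$-tame. By Lemma~\ref{lem:presentation}, $\U_n(c)$ is the space of
presheaves of $\kappa_n$-small spaces on $\M_n/c$, which is $\kappa_{n+1}$-small.
Under this identification, restriction along $w\in\W_{n+1}$ is precomposition
with the functor in (ii), so it is an equivalence.
\end{proof}

Propositions in this model obey the usual semantics of presheaves. An existential
statement holds at $c$ if it has a witness at $c$, while universal statements and
implications are tested along all arrows into $c$. The set $\Omega_{\U_n}(c)$
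consists of the \emph{$n$-tame sieves} on $c$. These are the sieves $S$ such that
$kw\in S$ and $w\in\W_n$ imply $k\in S$.

\section{Prescribing the Small Complete Posets}\label{sec:models}

We build a site one universe at a time. Section~\ref{sec:covers} describes three
ways to take a step, and Section~\ref{sec:tower} assembles the steps into a
model. Sections~\ref{sec:uniform-step} and~\ref{sec:other-steps} determine the
effect of each kind of step, and Section~\ref{sec:main} contains the main
theorem.

\subsection{Categories of Covers}\label{sec:covers}

\begin{definition}[Categories of covers]
Let $\B$ be a category in $\HH_\kappa$.
\begin{enumerate}[(i)]
\item An object $(b,d)$ of $\B[0]$ consists of $b\in\B$, a presheaf of sets
  $d\in\HH_\kappa$ on $\B$, and an epimorphism $\pi:d\to\yo b$. An arrow
  $(f,g):(b,d)\to(b',d')$ consists of $f:b\to b'$ and $g:d\to d'$ with
  $\pi'g=\yo(f)\pi$.
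\item In $\B[1]$, objects also carry a section $s$ of $\pi$, and arrows must also
  satisfy $gs=s'\yo(f)$.
\item $\B[2]$ is the full subcategory of $\B[0]$ on the objects with $\pi$
  invertible.
\end{enumerate}
In each case, let $\W$ consist of the arrows $(f,g)$ with $f$ invertible and $g$
epic, and let $\M$ consist of those for which $(\pi,g):d\to\yo b\times d'$ is
monic.
\end{definition}

Each $\B[i]$ contains the \emph{identity covers} $(b,\yo b)$.

\begin{example}\label{ex:first-step}
If $\B$ is the terminal category, then $\B[0]$ and $\B[1]$ are the categories of
nonempty sets and of pointed sets in $\HH_\kappa$. The classes $\W$ and $\M$ are
the surjections and the injections.
\end{example}

\begin{lemma}\label{lem:step}
The projection $\B[i]\to\B$ is a Grothendieck fibration, and $(\W,\M)$ is a
$\kappa$-system on $\B[i]$.
\end{lemma}
\begin{proof}
Cartesian lifts are obtained by pulling back $\pi$, with its section if $i=1$.

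Both classes contain the isomorphisms and are closed under composition. An arrow
$(f,g):(b,d)\to(b',d')$ factors as required through $(b,e)$, where $e$ is the
image of $(\pi,g):d\to\yo b\times d'$. If $i=1$, then $e$ inherits its section
from $d$. Consider a square with $(f,g)\in\W$ on the left and $(h,k)\in\M$ on the
right. The first component of a diagonal filler is uniquely determined because
$f$ is invertible. The second is the unique filler for the epimorphism $g$
against the monomorphism $(\pi,k)$. If $i=1$, then the filler preserves sections,
because $(f,g)$ and the top arrow do.

An arrow in $\M$ with codomain $(b',d')$ is determined up to isomorphism by an
arrow $b\to b'$ and a subpresheaf of $\yo b\times d'$. There are fewer than
$\kappa$ of these, and all hom-sets have size less than $\kappa$. This proves
(a). For (b), we may assume that the arrow in $\W$ is
$(\id,g):(b,d')\to(b,d)$. Its pullback along any arrow $(a,e)\to(b,d)$ is
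$(a,e\times_dd')\to(a,e)$, with the induced section if $i=1$. This is an arrow of
$\B[i]$ lying in $\W$, since epimorphisms and isomorphisms of presheaves are
stable under pullback.
\end{proof}

\subsection{The Tower}\label{sec:tower}

\begin{lemma}\label{lem:lift}
Let $p:\C\to\B$ be a Grothendieck fibration and $(\W,\M)$ a $\kappa$-system on
$\B$. Let $\W'$ consist of all arrows over $\W$, and $\M'$ of the cartesian arrows
over $\M$. Then $(\W',\M')$ is a $\kappa$-system on $\C$, and $p$ induces
equivalences $\M'/c\to\M/pc$.
\end{lemma}
\begin{proof}
To factor $f$, factor $pf$ and take a cartesian lift of its $\M$-part. Diagonal
fillers in $\B$ lift uniquely because arrows in $\M'$ are cartesian. For the same
reason $\M'/c\to\M/pc$ is fully faithful, and it is surjective on objects because
$p$ is a fibration. This gives (a). For (b), let $w:c'\to c$ be in $\W'$ and
$m:b\to c$ in $\M'$. Take a cartesian lift $e\to c'$ of the projection
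$pb\times_{pc}pc'\to pc'$. Since $m$ is cartesian, a unique arrow $e\to b$ over
the other projection completes the square, and it lies in $\W'$. The square has
two parallel cartesian sides and lies over a pullback, so it is a pullback.
\end{proof}

\begin{definition}[The site of $\sigma$]
Fix inaccessibles $\kappa_0<\kappa_1<\cdots$ and a function
$\sigma:\Nat\to\{0,1,2\}$. Let $\C_0$ be the terminal category and let
$\C_{n+1}=\C_n[\sigma(n)]$, formed with respect to $\kappa_n$. Inductively,
$\C_n\in\HH_{\kappa_n}$. Let $\C$ be the strict limit of
\[
  \cdots\to\C_2\to\C_1\to\C_0.
\]
We write $p_n:\C\to\C_n$ for the projections, and $c_n$ and $f_n$ for the images
of an object $c$ and an arrow $f$.
\end{definition}

The category $\C$ is nonempty, as it contains the sequence of identity covers.
Each $p_n$ is a Grothendieck fibration, since cartesian lifts can be chosen one
level at a time. Let $(\W_n,\M_n)$ be the $\kappa_n$-system on $\C$ obtained by
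lifting that of $\C_{n+1}$ along $p_{n+1}$.

\begin{proposition}
These systems satisfy the hypotheses of Theorem~\ref{thm:hierarchy}.
\end{proposition}
\begin{proof}
If $w:c'\to c$ is in $\W_{n+1}$, then $w_{n+1}$ is invertible, so $w\in\W_n$.
Under the equivalences of Lemma~\ref{lem:lift}, the functor $\M_n/c'\to\M_n/c$
becomes composition with $w_{n+1}$, which is an equivalence.
\end{proof}

We write $\Mod$ for the resulting model.

\subsection{Uniform Universes}\label{sec:uniform-step}

Suppose that each element of a small type fails, at some later stage, to be a
uniform witness for a total relation. The idea of the next proof is to place all
the counterexamples side by side in one larger cover. The small type does not
notice the enlargement, while flabbiness merges the counterexamples into a single
element that has no witness at all.

\begin{proposition}\label{prop:uniform}
Let $\sigma(n)=0$, and let $D\to\Gamma$ be a map between $(n+1)$-tame objects,
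regarded as a family of types $D_\gamma$. If $\Mod$ validates that every
$D_\gamma$ is $\U_n$-flabby, then it validates that every $D_\gamma$ is
$\U_n$-uniform.
\end{proposition}
\begin{proof}
Write $p=p_{n+1}$. We first show that $D\to\Gamma$ comes from $\C_{n+1}$. Let
$t:\C_{n+1}\to\C$ extend an object by identity covers. There is a natural
transformation $\eta:\id\to tp$ whose components are the identity up to level
$n+1$, and are given by $\eta_{k+1}=(\eta_k,\yo(\eta_k)\pi)$ for $k\geq n+1$. In
particular $\eta_{n+2}=(\id,\pi)$, so $\eta$ lies in $\W_{n+1}$. Hence
$p^*t^*X\simeq X$, naturally in $(n+1)$-tame objects $X$. We may therefore assume
that $D\to\Gamma$ is the image under $p^*$ of a map $D'\to\Gamma'$ of presheaves
on $\C_{n+1}$.

Fix $c\in\C$, an element $\gamma\in\Gamma(c)$, an $n$-tame map $A\to\yo c$, and a
subobject $R$ of $D_\gamma\times_{\yo c}A$ that is total at $c$. Suppose that
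there is no uniform witness at $c$. Let $a$ range over representatives of the
components of $A(\id_c)$, of which there are fewer than $\kappa_n$. For each $a$
choose $f_a:b_a\to c$ and $x_a\in D(b_a)$ over $f_a^*\gamma$ with
\begin{equation}\label{eq:counter}
  (x_a,f_a^*a)\notin R.
\end{equation}
Write $pc=(c_n,d)$, $pb_a=(p_nb_a,d_a)$ and $pf_a=(u_a,g_a)$, and let
$\pi_a:d_a\to\yo(p_nb_a)$ be the given epimorphism. Put
\[
  d'=d\sqcup\coprod\nolimits_a d_a,
\]
which we may take in $\HH_{\kappa_n}$. The identity of $d$ and the maps $g_a$
give an epimorphism $d'\to d$, and so an arrow $(c_n,d')\to(c_n,d)$ in $\W$. Let
$w:c'\to c$ be a cartesian lift of it, so that $w\in\W_n$. The arrow $u_a$ and
the inclusion of $d_a$ form an arrow $j_a:pb_a\to pc'$ with $p(w)j_a=pf_a$. Since
$w$ is cartesian, we get $h_a:b_a\to c'$ over $j_a$ with $wh_a=f_a$.

\begin{claim}
The arrows $j_a$ induce a monomorphism from $P'=\coprod_a\yo(pb_a)$ to
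$\yo(pc')$. For $v\in\W$, an arrow $k$ lies in its image if $kv$ does.
\end{claim}

To see this, consider an arrow $(f,g):(b,e)\to(c_n,d')$. It factors through $j_a$
exactly when $g$ lands in $d_a$ and $\pi_ag=\yo(h)\pi$ for some $h:b\to p_nb_a$.
Indeed, as $\pi:e\to\yo b$ is epic, such an $h$ is unique and satisfies $u_ah=f$.
The index $a$ is unique too, because $e$ is not empty. Finally, the condition can
be checked after precomposing with an arrow in $\W$, whose components are an
isomorphism and an epimorphism. This proves the claim.

By the claim, $P=\{k\mid pk\in P'\}$ is an $n$-tame sieve on $c'$, that is, an
element of $\Omega_{\U_n}(c')$. It contains every $h_a$. The elements
$x_a\in D'(pb_a)$ define a map $P'\to D'$ over $\Gamma'$. Composing its image
under $p^*$ with the map $P\to p^*P'$, $k\mapsto pk$, gives a partial element
$\varphi:P\to D_{w^*\gamma}$ with $\varphi(h_a)\simeq x_a$.

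By flabbiness at $c'$, some $x\in D(c')$ over $w^*\gamma$ extends $\varphi$. Thus
$h_a^*x\simeq x_a$ over $f_a^*\gamma$ for every $a$. By totality, $x$ is related
to an element of $A(w)$. Since $A$ is $n$-tame and $w\in\W_n$, this element is
equivalent to $w^*a$ for one of our representatives $a$. Restricting
$(x,w^*a)\in R$ along $h_a$ gives $(x_a,f_a^*a)\in R$,
contradicting~\eqref{eq:counter}.
\end{proof}

\subsection{Universes with Resizing}\label{sec:other-steps}

\begin{proposition}\label{prop:resizing}
If $\sigma(n)=2$, then $\Mod$ validates $\Res{\U_n}$. If $\sigma(n)=1$, then it
validates $\Resnn{\U_n}$.
\end{proposition}
\begin{proof}
For $c\in\C$ and a sieve $T$ on $c_n$, let $T^\uparrow=\{k\mid k_n\in T\}$. This
is an $n$-tame sieve on $c$, because $p_n$ inverts $\W_n$. The map
$T\mapsto T^\uparrow$ is natural in $c$. It is injective and commutes with
negation, because arrows lift along the fibration $p_n$. The presheaves that send
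$c$ to the set of sieves on $c_n$, and to the set of $\neg\neg$-stable sieves on
$c_n$, are both $n$-tame. So it suffices to show that every $n$-tame sieve $S$ on
$c$, assumed $\neg\neg$-stable if $\sigma(n)=1$, has the form $T^\uparrow$.

Whether $k\in S$ depends only on $k_{n+1}$. Indeed, $k$ factors through any
chosen cartesian lift of $k_{n+1}$ by an arrow over the identity, and such an
arrow is in $\W_n$. Let $T=\{k_n\mid k\in S\}$. This is a sieve since $p_n$ is a
fibration, and $S\subseteq T^\uparrow$.

For each $b\in\C$ choose an arrow $z_b$ into $b$ that lies over
$(\id,s):(b_n,\yo b_n)\to b_{n+1}$, where $s$ means $\pi^{-1}$ if $\sigma(n)=2$.
For $k:b\to c$, preservation of sections gives
\[
  (kz_b)_{n+1}=(k_n,s\,\yo(k_n)),
\]
where $s$ is now the section belonging to $c_{n+1}$. This depends only on $k_n$.
If $k\in T^\uparrow$, then $k_n=k'_n$ for some $k':b'\to c$ in $S$. As
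$k'z_{b'}\in S$, we get $kz_b\in S$.

If $\sigma(n)=2$, then $z_b\in\W_n$, so $k\in S$ and $S=T^\uparrow$. If
$\sigma(n)=1$, then we have shown that every arrow in the sieve $T^\uparrow$ has
a restriction in $S$. Hence $T^\uparrow\subseteq\neg\neg S=S$.
\end{proof}

\begin{proposition}\label{prop:not-subquotient}
If $\sigma(n)=1$, then $\Mod$ validates that $\Omega_{\U_n}$ is not a
$\U_n$-subquotient.
\end{proposition}
\begin{proof}
Suppose that at some $c$ we have an $n$-tame map $A\to\yo c$ and a relation
exhibiting $\Omega_{\U_n}$ as a subquotient of $A$. Let $\mu<\kappa_n$ be the
number of components of $A(\id_c)$. For $w:c'\to c$ in $\W_n$, every element of
$\Omega_{\U_n}(c')$ is related to a component of $A(w)\simeq A(\id_c)$, and no
two are related to the same one. So $c'$ has at most $\mu$ $n$-tame sieves.

Write $c_{n+1}=(c_n,d)$, take $I\in\HH_{\kappa_n}$ of cardinality greater than
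$\mu$, and put $d'=d\sqcup(I\times d)$, with the section of the first summand.
The fold map $d'\to d$ gives an arrow in $\W$. Let $w:c'\to c$ lie over it. For
$i\in I$, let $S_i$ consist of the arrows $k$ into $c'$ such that the second
component of $k_{n+1}$ lands in $d_i=d\sqcup(\{i\}\times d)$. This is an $n$-tame
sieve, since precomposing with an epimorphism does not change the image. As $d$
is not empty, a lift of the inclusion $(c_n,d_i)\to(c_n,d')$ belongs to $S_j$
exactly when $j=i$. So the $S_i$ are distinct, a contradiction.
\end{proof}

\subsection{The Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $\sigma:\Nat\to\{0,1,2\}$, the model $\Mod$ of univalent foundations is
consistent and validates the following for every $n$, where $\V=\U_n$.
\begin{enumerate}[(i)]
\item If $\sigma(n)=0$, then $\GUP\V$ holds. Every $\delta_\V$-complete poset
  that is a $\V$-subquotient is order-discrete, and every map from a
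  $\delta_\V$-complete poset to a set in $\V$ identifies comparable elements.
\item If $\sigma(n)=1$, then there is a nontrivial small $\V$-sup-lattice, but no
  positive $\delta_\V$-complete poset is a $\V$-subquotient.
\item If $\sigma(n)=2$, then there is a positive small $\V$-sup-lattice.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\C$ is nonempty, the empty type has no global element. For (i), apply
Proposition~\ref{prop:uniform} to $\Gamma=\V$ and $D=\Sigma_{I:\V}(I\to\V)$.
These are closed types in $\U_{n+1}$, so they are $(n+1)$-tame, and the fibres
are flabby by Example~\ref{ex:flabby}. This gives $\GUP\V$, and the rest is
Proposition~\ref{prop:uniform-posets}. For (ii), the sup-lattice $\Onn\V$ is small
by Proposition~\ref{prop:resizing}, and the second claim follows from
Lemma~\ref{lem:positive} and Proposition~\ref{prop:not-subquotient}. For (iii),
the sup-lattice $\Omega_\V$ is small by Proposition~\ref{prop:resizing}.
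\end{proof}

\begin{corollary}
There is a model of univalent foundations in which $\GUP\V$ holds for every
universe $\V$. In it, no nontrivial $\V$-sup-lattice, $\V$-dcpo or $\V$-bounded
complete poset is a $\V$-subquotient.
\end{corollary}
\begin{proof}
Take $\sigma$ constantly $0$. The posets listed are $\delta_\V$-complete, because
the families defining $\Delta_{x,y}$ are directed and bounded.
\end{proof}

\begin{corollary}
Let $F\subseteq E\subseteq\Nat$. There is a model of univalent foundations that
validates $\Resnn{\U_n}$ for $n\in E$ and its negation for $n\notin E$, and that
validates $\Res{\U_n}$ for $n\in F$ and its negation for $n\notin F$.
\end{corollary}
\begin{proof}
Let $\sigma$ be $2$ on $F$, $1$ on $E\setminus F$ and $0$ elsewhere, and combine
Theorems~\ref{thm:internal} and~\ref{thm:main}.
\end{proof}

The condition $F\subseteq E$ is necessary, as $\Res\V$ implies $\Resnn\V$.

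\begin{corollary}\label{cor:axioms}
Univalent foundations is consistent with each of the following.
\begin{enumerate}[(i)]
\item Weak excluded middle, $\neg P+\neg\neg P$, holds in every universe, and for
  no $\V$ is there a positive small $\delta_\V$-complete poset.
\item Every proposition in every universe has size $\U_0$, and there is no
  nontrivial small $\delta_{\U_0}$-complete poset.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), take $\sigma$ constantly $1$. If $b$ is initial in $\B$, then
$(b,\yo b)$ is initial in $\B[1]$, because arrows preserve sections. So the
sequence of identity covers is an initial object $0$ of $\C$. If a sieve on $c$
contains $0\to c$, then its double negation holds at $c$. Otherwise it is empty,
and its negation holds at $c$.

For (ii), take $\sigma=(0,2,2,\dots)$. Then $\C\to\C_1$ is an equivalence. By
Example~\ref{ex:first-step}, every $w\in\W_0$ has a section $s$. If $kw$ is in a
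sieve, then so is $k=kws$. Hence all sieves, and so all monomorphisms, are
$0$-tame. In both cases the claim about posets is given by
Theorem~\ref{thm:main}.
\end{proof}

By (ii), the resizing principles in Theorem~\ref{thm:internal} cannot be replaced
by the resizing of individual propositions when $\V=\U_0$.

\begin{remark}[GUP for a hierarchy of sets]\label{rem:sets}
Let $\sigma(n)=0$. The type $\mathrm W_{X:\U_n}X$ of well-founded trees is
$(n+1)$-tame by Proposition~\ref{prop:closure}. Hence so is its subtype
$\mathbb V$ of iterative sets~\cite{Gylterud18}: the trees whose family of
children is an embedding and consists of iterative sets. As
in~\cite{dJE26}, a partial tree $\varphi:P\to\mathbb V$ is extended by the tree
whose children are those of the trees $\varphi(p)$, for $p:P$. This tree is again
an iterative set, since to check the two conditions we may assume a child, and
hence some $p:P$. So $\mathbb V$ is $\U_n$-flabby, and it is $\U_n$-uniform by
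Proposition~\ref{prop:uniform}. The members of a set are indexed by a type in
$\U_n$, so $\mathbb V$ satisfies the set-theoretic scheme GUP.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have derived resizing from weaker assumptions on complete posets than those
of~\cite{dJE21}, and we have determined all the ways in which nontrivial and
positive small complete posets can be distributed over a hierarchy of univalent
universes. At one extreme, every universe satisfies the generalized uniformity
principle, and small sets cannot distinguish comparable elements of any complete
poset.

Our models use a classical metatheory with inaccessibles, and the proof of
Proposition~\ref{prop:uniform} chooses counterexamples. We do not know whether
there is a constructive version, or whether adding $\GUP\V$ for all $\V$ changes
the proof-theoretic strength of univalent type theory. We also leave open whether
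cubical assemblies validate the principle.

\end{document}
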